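\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{mainthm}{Theorem}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oH}{\overline{H}}
\newcommand{\fdp}{F\textrm{-depth}}
\newcommand{\gfdp}{\textrm{g}F\textrm{-depth}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\hgt}{\operatorname{ht}}
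\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Proj}{\operatorname{Proj}}
\setlist[enumerate]{label=(\alph*)}

\title{$F$-depth formulas for Rees algebras and associated graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the relationship between the generalized $F$-depths of a local ring of prime characteristic, the Rees algebra of an ideal, and its associated graded ring. In particular, weak $F$-nilpotence passes from the Rees algebra to the associated graded ring with no assumption on the base ring, which strengthens a theorem of Costantini-Maddox-Miller. We also characterize weakly $F$-nilpotent Rees algebras. We show that, in contrast with the Cohen-Macaulay case, no characterization can involve only the base ring and the associated graded ring.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns nilpotence of the Frobenius action on the local cohomology of blowup algebras. For a local ring $(R,\fm)$ of characteristic $p>0$, Lyubeznik's $F$-depth \cite{Lyu06} is the first index $i$ at which $H^i_\fm(R)$ fails to be nilpotent, and $R$ is {\it weakly $F$-nilpotent} when this index is $\dim R$. These rings play the role of Cohen-Macaulay rings in the theory of $F$-nilpotent singularities \cite{ST17,PQ19,MM}; see \cite{MM26} for a recent survey. Costantini-Maddox-Miller \cite{CMM} introduced the more flexible invariant
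\[
\gfdp_J(R)=\inf\{i \mid J^NH^i_\fm(R)\text{ is not nilpotent for any }N\},
\]
which is the $F$-depth when $J=R$ and the generalized $F$-depth of \cite{MM} when $J=\fm$.

Let $S$ be a local ring of dimension $d$, and let $I$ be an ideal with Rees algebra $\cR=S[It]$ and associated graded ring $\cG$. For $I$ of positive grade and $J\subset\cR$ homogeneous, the main theorem of \cite{CMM} is the inequality
\[
\gfdp_{J\cG}(\cG)\ge\min\{\gfdp_{[J]_0}(S),\ \gfdp_J(\cR)-1\}.
\]
Thus $\cG$ is weakly $F$-nilpotent when both $S$ and $\cR$ are, in analogy with a theorem of Huneke \cite[Prop.~1.1]{Hun82}. Our first result removes the term involving $S$, and replaces the inequality by a formula. Write $\ct(J)\subset S$ for the ideal generated by the coefficients of the elements of $J\subset S[t]$.

\begin{mainthm}[see Theorem~\ref{thm:main}]
Let $S$ be any Noetherian local ring of characteristic $p$, let $I$ be any proper ideal, and let $J\subset\cR$ be a homogeneous ideal. Set $g=\gfdp_{J\cG}(\cG)$ and $s=\gfdp_{I\ct(J)}(S)$. Then
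\[
\gfdp_J(\cR)=\begin{cases} g&\text{if } g<s,\\ s\text{ or }s+1&\text{if } g=s,\\ s+1&\text{if } g>s.\end{cases}
\]
In particular, $\gfdp_{J\cG}(\cG)\ge\gfdp_J(\cR)-1$. If $\hgt I>0$ and $\cR$ is (generalized) weakly $F$-nilpotent, then so is $\cG$.
\end{mainthm}

Ordinary depth behaves differently. Huckaba-Marley \cite{HM94} proved that $\depth\cG<\depth S$ forces $\depth\cR=\depth\cG+1$, whereas here $\fdp(\cG)<\fdp(S)$ forces $\fdp(\cR)=\fdp(\cG)$.

The transfer of nilpotence in the opposite direction, from $\cG$ to $\cR$, was proposed as a program in \cite{CMM}. The model is the theorem of Goto-Shimoda and Trung-Ikeda \cite{GS82,TI89}: if $S$ is Cohen-Macaulay and $\hgt I>0$, then $\cR$ is Cohen-Macaulay exactly when $\cG$ is Cohen-Macaulay with negative $a$-invariant. Our second result supplies the nilpotent counterpart, and decides the case $g=s$ above. We state it here for $F$-depth; the version for arbitrary $J$ is in Section~\ref{sec:main}. Let $\nu(\cG)$ be the least $i$ for which $[H^i_\fm(\cG)]_0$ is not nilpotent, or $\infty$ if there is none. Let $\fdp(\Proj\cR)$ be the least $F$-depth of the local ring of a closed point of the blowup.

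\begin{mainthm}[see Theorem~\ref{thm:exact} and Corollary~\ref{cor:criterion}]
For any $S$ and $I$ as above,
\[
\fdp(\cR)=\min\{\fdp(\Proj\cR)+1,\ \nu(\cG)\}.
\]
If $\hgt I>0$, then $S$ and $\cR$ are both weakly $F$-nilpotent if and only if the extended Rees algebra $S[It,t^{-1}]$ is weakly $F$-nilpotent and $[H^d_\fm(\cG)]_0$ is nilpotent.
\end{mainthm}

For $F$-rationality, comparisons of $\cR$ with the extended Rees algebra appear in \cite{HWY02,KK21}. It is natural to hope that the extended Rees algebra in Theorem 2 can be replaced by $\cG$. For $S$ weakly $F$-nilpotent we prove this when $d\le2$. We also obtain converses when $\cG$ is Cohen-Macaulay or $F$-nilpotent (Theorem~\ref{thm:converse}). In general the replacement is impossible, and no other condition on $S$ and $\cG$ repairs it.

\begin{mainthm}[see Theorems~\ref{thm:regular} and \ref{thm:twins}]
The following exist in every characteristic $p>0$.
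\begin{enumerate}
\item For each $d\ge3$, a regular local ring $(S,\fn)$ of dimension $d$ and an $\fn$-primary ideal such that $\cG$ is weakly $F$-nilpotent and $\nu(\cG)=\infty$, but $\cR$ is not weakly $F$-nilpotent.
\item A weakly $F$-nilpotent local ring $(S,\fn)$ and two $\fn$-primary ideals with isomorphic associated graded rings, exactly one of which has a weakly $F$-nilpotent Rees algebra.
\end{enumerate}
\end{mainthm}

Thus the ambiguity in Theorem 1 cannot be removed using only the rings $S$ and $\cG$. The ideals in (a) also show that the inequality $\gfdp_{\cR_+}(\cR)\le\gfdp_{\cG_+}(\cG)+1$ of \cite[Cor.~4.4]{CMM} can be strict, so the equality \cite[Prop.~3.2]{HM94} does not carry over to $F$-depth.

Section 2 collects background on Frobenius actions. In Section 3 we compute the generalized $F$-depth of the ideal $I\cR$, which is the main step. Section 4 contains the formulas and their applications, and Section 5 contains the examples.

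\section{Preliminaries}

All rings are commutative, Noetherian, and of characteristic $p>0$, and $q$ denotes $p^e$. A {\bf graded local ring} $(R,\fm)$ is a $\mathbf Z$-graded ring with a maximal ideal $\fm$ which is homogeneous and contains every proper homogeneous ideal. Local rings are included, with the trivial grading.

A {\bf graded $R[F]$-module} is a graded module $M$ with an additive map $F$ such that $F(xm)=x^pF(m)$ and $F([M]_n)\subset[M]_{np}$. An element is {\bf nilpotent} if some $F^e$ kills it, and a subset is nilpotent if all its elements are. We write $\overline M$ for the quotient of $M$ by its nilpotent elements; $F$ is injective on $\overline M$. The annihilator of $\overline M$ is a radical ideal, because $x^p\overline M=0$ gives $F(x\overline M)=0$.

For $M$ finitely generated, $H^i(M):=H^i_\fm(M)$ is an artinian graded $R[F]$-module. By the Hartshorne-Speiser-Lyubeznik theorem \cite[Prop.~4.4]{Lyu97}, a single $F^e$ kills all its nilpotent elements. Any $q$-linear map $\phi$ of modules induces, functorially, a $q$-linear map on local cohomology, given on \v Cech complexes by $m/x\mapsto\phi(m)/x^q$. We denote the induced map by the same letter. Ideals and quotient rings always carry the $p$-th power action.

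\begin{defn}
For a finitely generated graded $R[F]$-module $M$ and a homogeneous ideal $J$, set
\[
\fb_i(M)=\operatorname{Ann}_R\oH^i(M),\qquad \gfdp_J(M)=\inf\{i\mid J\not\subset\fb_i(M)\}\in\mathbf N\cup\{\infty\}.
\]
As $\fb_i(M)$ is radical, this agrees with \cite[Def.~3.1]{CMM}. We write $\fdp$ for $\gfdp_R$. The ring $R$ is {\bf weakly $F$-nilpotent} if $\fdp(R)\ge\dim R$, and {\bf generalized weakly $F$-nilpotent} if $\gfdp_\fm(R)\ge\dim R$.

A weakly $F$-nilpotent ring is {\bf $F$-nilpotent} if a class $\eta\in H^{\dim R}(R)$ is nilpotent whenever some $c$ outside the minimal primes satisfies $cF^e(\eta)=0$ for all $e\gg0$.
\end{defn}

The following facts are standard; compare \cite[Thms.~3.6 and 3.8]{CMM}.

\begin{lemma}\label{lem:basic}
\
\begin{enumerate}
\item If $H'\to H\to H''$ is an exact sequence of $R[F]$-modules and $JH'$ and $JH''$ are nilpotent, then $JH$ is nilpotent.
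\item If $(R,\fm)\to(R',\fm')$ is flat and $\sqrt{\fm R'}=\fm'$, then $\fb_i(R)$ is the contraction of $\fb_i(R')$.
\item Let $R\to R'$ be a finite graded map with nilpotent kernel whose image contains all $q$-th powers, for some $q$. Then $H^i(R)$ is nilpotent if and only if $H^i(R')$ is. The same holds for their degree zero parts.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $x\in J$ and $h\in H$. Some $F^e(xh)$ comes from $H'$, so $x^qF^e(xh)=F^e(x^2h)$ is nilpotent. Thus $x^2$, and hence $x$, kills $\overline H$. For (b), the module $H^i(R')=H^i(R)\otimes_RR'$ contains $H^i(R)$ and is generated by it. For (c), an iterate of $F$ kills the kernel and cokernel of $R\to R'$, hence also their local cohomology, and (a) applies.
\end{proof}

\subsection{Frobenius actions and degree zero}

An injective Frobenius action severely restricts the degrees in which a module can live. This observation is familiar from \cite{ST17,MM}, and we need it in the following form.

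\begin{lemma}\label{lem:degree}
Let $R$ be a graded local ring and $J$ a homogeneous ideal.
\begin{enumerate}
\item If a graded $F$-stable submodule $N\subset\oH^i(R)$ is killed by all homogeneous elements of nonzero degree, then $N=[N]_0$.
\item If $R$ is $\mathbf N$-graded, then $H^i(R)$ is nilpotent in positive degrees. Moreover, $J\subset\fb_i(R)$ if and only if $JR_+\subset\fb_i(R)$ and $[J]_0[H^i(R)]_0$ is nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), each $[N]_n$ is an $R$-submodule. Since $N$ is artinian, only finitely many are nonzero. But $F^e$ embeds $[N]_n$ in $[N]_{nq}$, so $[N]_n=0$ for $n\neq0$.

The first claim of (b) holds because $[H^i(R)]_n=0$ for $n\gg0$. In the second, the forward implication is clear. For the reverse, (a) shows that $J\oH^i(R)$ lies in degree zero. Therefore $J^2\oH^i(R)\subset[J]_0[\oH^i(R)]_0=0$, and $J\subset\fb_i(R)$.
\end{proof}

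\begin{rmk}
For $R$ an $\mathbf N$-graded ring, the lemma shows that $\gfdp_{R_+}(R)\ge h$ if and only if $H^i(R)$ is nilpotent in negative degrees for all $i<h$. So the equivalence in \cite[Thm.~3]{CMM} holds without assuming that an $F$-depth element exists.
\end{rmk}

\subsection{Localization}

The next lemma is a version with supports of \cite[Thm.~1.1]{Lyu06}, and the argument is Lyubeznik's. See also \cite[Lem.~3.9]{CMM}.

\begin{lemma}\label{lem:support}
Let $A$ be a regular local ring of dimension $n$ and let $R=A/\fa$. Then the support of $H^{n-i}_\fa(A)$ is $V(\fb_i(R))$. Consequently, a prime $\fp$ of $R$ contains $\fb_i(R)$ if and only if $H^{i-\dim R/\fp}(R_\fp)$ is not nilpotent.
\end{lemma}

\begin{proof}
Put $E_e=\operatorname{Ext}^{n-i}_A(A/\fa^{[q]},A)$, so that $H^{n-i}_\fa(A)=\varinjlim E_e$. Frobenius is flat on $A$, so $E_{e'}\to E_{e'+e}$ is a Frobenius pullback of $\psi_e\colon E_0\to E_e$. Since $E_0$ is finitely generated, the limit vanishes at $\fp$ if and only if $x\psi_e=0$ for some $e$ and some $x\notin\fp$.

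The Matlis dual of $\psi_e$ is $H^i(A/\fa^{[q]})\to H^i(R)$. Again by flatness, its image is the submodule generated by $F^e(H^i(R))$. The condition is therefore that $xF^e(H^i(R))=0$ for some $e$ and some $x\notin\fp$. By the Hartshorne-Speiser-Lyubeznik theorem, this says $\fb_i(R)\not\subset\fp$. The last claim follows by applying the first to both $A$ and $A_\fp$.
\end{proof}

To compare different rings on a common open set, we use the following bookkeeping device. Fix a regular local ring $Q$ of dimension $n$. For a $Q$-algebra $B=A/\fa$ with $A=Q[Y_1,\dots,Y_m]$, set
\[
\Sigma(B)=\{i\in\mathbf Z\mid H^{n+m-i}_\fa(A)\ne0\}.
\]

\begin{lemma}\label{lem:sigma}
The set $\Sigma(B)$ does not depend on the presentation. For $x\in A$ we have $\Sigma(B_x)=\{i\mid H^{n+m-i}_\fa(A)_x\neq0\}$. Moreover, $\Sigma(B[t])=\Sigma(B[t,t^{-1}])=\Sigma(B)+1$.
\end{lemma}

\begin{proof}
For any ring $A$ and $h\in A$, the module $H^{j+1}_{(\fa,Y-h)}(A[Y])$ is a countably infinite direct sum of copies of $H^j_\fa(A)$. So adding a generator of $B$ does not change $\Sigma(B)$, and any two generating sets can be compared with their union.

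For the second claim, present $B_x$ as $A[Y]/(\fa,xY-1)$. Since $x$ acts invertibly on the resulting local cohomology, we may compute it over $A_x[Y]$ and take $h=1/x$. The last claim follows from the second and from $H^j_\fa(A[t])=H^j_\fa(A)[t]$.
\end{proof}

\section{Generalized F-depth of the exceptional ideal}

In this section and the next, $(S,\fn)$ is a local ring of dimension $d$ and $I$ is a proper ideal. We put $u=t^{-1}$ and
\[
\cR=S[It],\qquad \cT=S[It,u],\qquad \cG=\cR/I\cR=\cT/u\cT,\qquad X=\Proj\cR.
\]
The three rings are graded local. We fix a homogeneous ideal $J\subset\cR$. We first compare $S$, $\cR$, $\cT$, and $X$ on the open sets where they are directly related.

\begin{lemma}\label{lem:compare}
Let $x=at^\ell\in\cR$ and $f\in I$. For all $i\in\mathbf Z$, the following hold.
\begin{enumerate}
\item $fx\in\fb_{i+1}(\cR)$ if and only if $fa\in\fb_i(S)$.
\item $ux\in\fb_{i+1}(\cT)$ if and only if $a\in\fb_i(S)$.
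\item If $\ell>0$, then $x\in\fb_i(\cR)$ if and only if $x\in\fb_i(\cT)$.
\item $\cR_+\subset\fb_{i+1}(\cR)$ if and only if $H^i(\cO_{X,z})$ is nilpotent for every closed point $z\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formation of $\cR$, $\cT$, and $X$ commutes with the base change $S\to\widehat S$. The closed points of $X$ lie in its closed fiber, which is unchanged. By Lemma~\ref{lem:basic}(b), we may therefore assume that $S$ is a quotient of a regular local ring $Q$ of dimension $n$.

Let $R$ be one of $S$, $\cR$, $\cT$. Write $R=A/\fa$, where $A=Q[Y_1,\dots,Y_m]$ and the variables have degree $\pm1$. The preimage $\mathfrak M$ of the homogeneous maximal ideal has height $n+m$. For homogeneous $y$, the module $H^{n+m-i}_\fa(A)_y$ is graded and $\fa$-power torsion. The annihilator of any of its nonzero homogeneous elements thus lies in $\mathfrak M$, so the module vanishes if and only if it vanishes at $\mathfrak M$. Lemmas~\ref{lem:support} and \ref{lem:sigma} now give
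\[
y\in\fb_i(R)\iff H^{n+m-i}_\fa(A)_y=0\iff i\notin\Sigma(R_y).
\]
The ring $\cR_{fx}$ is $S_{fa}[t]$ if $\ell=0$ and $S_{fa}[t,t^{-1}]$ if $\ell>0$. Also $\cT_{ux}=S_a[t,t^{-1}]$, and $\cR_x=\cT_x$ if $\ell>0$. This proves (a), (b), and (c).

For (d), take $R=\cR$. By the display, $\cR_+\subset\fb_{i+1}(\cR)$ exactly when $H^{n+m-1-i}_\fa(A)$ defines the zero sheaf on $\mathbf P^{m-1}_Q$. This can be tested at closed points, whose local rings are regular of dimension $n+m-1$. Apply Lemma~\ref{lem:support} to these local rings.
\end{proof}

We now turn to the ideal $I\cR$. It has two $\cR$-linear maps to $\cR$: the inclusion $\iota$, which commutes with Frobenius, and multiplication by $t$, which we call $\tau$. The map $\tau$ has degree one and does not commute with Frobenius. Nevertheless, it detects nilpotence in all degrees but one.

\begin{lemma}\label{lem:shift}
Let $\xi\in[H^i(I\cR)]_n$ with $n\ne-1$. If $\tau(\xi)$ is nilpotent in $H^i(\cR)$, then $\xi$ is nilpotent. In particular, $[H^i(I\cR)]_0$ is nilpotent for every $i$.
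\end{lemma}

\begin{proof}
Choose $e$ with $F^e(\tau(\xi))=0$, and consider the $q$-linear map
\[
\phi\colon I\cR\to\cR_{\ge q},\qquad \phi(y)=(ty)^q.
\]
Its composite with the inclusion $\cR_{\ge q}\subset\cR$ is $F^e\tau$. Hence $\phi(\xi)$ lies in the kernel of $H^i(\cR_{\ge q})\to H^i(\cR)$. This kernel is a graded quotient of
\[
H^{i-1}(\cR/\cR_{\ge q})=\bigoplus_{j=0}^{q-1}H^{i-1}_\fn(I^j)\,t^j .
\]
The degree of $\phi(\xi)$ is $(n+1)q$, which is not among $0,\dots,q-1$. So $\phi(\xi)=0$. On the other hand, the composite of $\phi$ with the $\cR$-linear map $t^{-q}\colon\cR_{\ge q}\to I\cR$ is $F^e$. Thus $F^e(\xi)=0$.

If $n=0$, then $\tau(\xi)$ has degree one, so it is nilpotent by Lemma~\ref{lem:degree}(b).
\end{proof}

The last assertion of the lemma is an algebraic form of descent along blowups for the perfection of the structure sheaf, which is due to Gabber; see \cite[Thm.~3.3]{BST17}. Using the lemma in the other degrees as well, we can compute all the annihilators $\fb_i(I\cR)$.

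\begin{thm}\label{thm:ideal}
For every $i$ we have $\fb_i(I\cR)=\fb_i(\cR):I$. Consequently,
\[
\gfdp_J(I\cR)=\gfdp_{IJ}(\cR)=\gfdp_{I\ct(J)}(S)+1.
\]
\end{thm}

\begin{proof}
Since $I$ kills $\cG$, Lemma~\ref{lem:basic}(a) applied to $H^i(I\cR)\to H^i(\cR)\to H^i(\cG)$ gives $I\fb_i(I\cR)\subset\fb_i(\cR)$.

Conversely, let $x$ be homogeneous with $xI\subset\fb_i(\cR)$. Let $N$ be the image of $x\,\iota(H^i(I\cR))$ in $\oH^i(\cR)$. It is a graded $F$-stable submodule, and we claim that it is zero. For $f\in I$ we have $(ft)\,\iota=f\tau$ as maps $I\cR\to\cR$. Hence $(ft)N\subset xf\,\oH^i(\cR)=0$, and $N=[N]_0$ by Lemma~\ref{lem:degree}(a). But $[N]_0$ lies in the image of $[H^i(I\cR)]_0$, which is nilpotent by Lemma~\ref{lem:shift}. This proves the claim.

Since $tI^2\cR\subset I\cR$, the rule $\psi(y)=ty^p$ defines a $p$-linear map $I\cR\to I\cR$, and $\tau F=\iota\psi$. For homogeneous $\xi\in H^i(I\cR)$ we obtain
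\[
\tau(F(x\xi))=x^p\,\iota(\psi(\xi)),
\]
which is nilpotent by the claim. The degree of $F(x\xi)$ is divisible by $p$, so it is not $-1$. By Lemma~\ref{lem:shift}, $F(x\xi)$ is nilpotent. Thus $x\in\fb_i(I\cR)$.

The first displayed equality is now immediate, and the second is Lemma~\ref{lem:compare}(a).
\end{proof}

\section{F-depth of Rees algebras and associated graded rings}\label{sec:main}

We keep the notation of the previous section and interpret $\infty\pm1$ as $\infty$. Recall that if $\hgt I>0$, then $\dim\cG=d$ and $\dim\cR=\dim\cT=d+1$. We will use the exact sequence of graded $\cR[F]$-modules
\begin{equation}\label{eq:les}
H^i(I\cR)\to H^i(\cR)\to H^i(\cG)\to H^{i+1}(I\cR).
\end{equation}

\begin{thm}\label{thm:main}
Set $r=\gfdp_J(\cR)$, $g=\gfdp_{J\cG}(\cG)$, and $s=\gfdp_{I\ct(J)}(S)$.
\begin{enumerate}
\item If $g<s$, then $r=g$.
\item If $g=s$, then $r\in\{s,s+1\}$.
\item If $g>s$, then $r=s+1$.
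\end{enumerate}
In particular, $g\ge r-1$ and $s\ge r-1$. If $\hgt I>0$ and $\cR$ is (generalized) weakly $F$-nilpotent, then so is $\cG$.
\end{thm}

\begin{proof}
As $IJ\subset J$, Theorem~\ref{thm:ideal} gives $r\le\gfdp_{IJ}(\cR)=s+1$. It also gives $\gfdp_J(I\cR)=s+1$, so \eqref{eq:les} and Lemma~\ref{lem:basic}(a) yield
\[
r\ge\min\{s+1,g\}\qquad\text{and}\qquad g\ge\min\{r,s\}.
\]
If $g<s$, the first inequality gives $r\ge g$ and the second gives $r\le g$. If $g\ge s$, the first inequality and $r\le s+1$ give (b) and (c). For the last assertion, take $J$ to be the unit ideal or the homogeneous maximal ideal.
\end{proof}

When $J$ is the unit ideal, the homogeneous maximal ideal, or $\cR_+$, the ideal $I\ct(J)$ has the same radical as $I$. In these cases $s=\gfdp_I(S)$.

We next give formulas which hold in all three cases, and so decide case (b). They involve the degree zero part of the local cohomology of $\cG$; compare the degree zero conditions used for Segre products in \cite{MM}.

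\begin{defn}
Let $\nu_J(\cG)=\inf\{i\mid [J]_0[H^i(\cG)]_0\text{ is not nilpotent}\}$, and write $\nu(\cG)$ when $J=\cR$. Let $\fdp(X)=\inf\{\fdp(\cO_{X,z})\mid z\in X\text{ closed}\}$.
\end{defn}

\begin{thm}\label{thm:exact}
The following equalities hold.
\begin{enumerate}
\item $\gfdp_J(\cR)=\min\{\gfdp_{J\cR_+}(\cR),\ \nu_J(\cG)\}$. In particular,
\[
\fdp(\cR)=\min\{\fdp(X)+1,\ \nu(\cG)\}.
\]
\item $\min\{\gfdp_J(\cR),\ \gfdp_{\ct(J)}(S)+1\}=\min\{\gfdp_{J\cT}(\cT),\ \nu_J(\cG)\}$.
\end{enumerate}
\end{thm}

\begin{proof}
In degree zero, the outer terms of \eqref{eq:les} are nilpotent by Lemma~\ref{lem:shift}. Hence
\begin{equation}\label{eq:zero}
[J]_0[H^i(\cR)]_0\text{ is nilpotent}\iff[J]_0[H^i(\cG)]_0\text{ is nilpotent}.
\end{equation}
Part (a) now follows from Lemmas~\ref{lem:degree}(b) and \ref{lem:compare}(d).

For (b), suppose that the right side is at least $h$. For $i<h$ we have $J\subset\fb_i(\cT)$. By Lemma~\ref{lem:compare}(b) and (c), this gives $\ct(J)\subset\fb_{i-1}(S)$ and $J\cR_+\subset\fb_i(\cR)$. By (a), the left side is at least $h$.

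Suppose instead that the left side is at least $h$. Then $\nu_J(\cG)\ge h$ by (a). Fix $i<h$; we must show $J\subset\fb_i(\cT)$. By Lemma~\ref{lem:compare}(b) and (c), both $u$ and $\cR_+$ kill $N=J\oH^i(\cT)$. So $N=[N]_0$ by Lemma~\ref{lem:degree}(a).

Let $\mu\colon\cT\to u\cT$ be multiplication by $u$. It is an isomorphism of modules, and $F^e\mu=\mu\, u^{q-1}F^e$. For $x\in J$ and $\eta\in H^i(\cT)$, the class
\[
F^{e+1}(x\mu(\eta))=\mu\big(u^{pq-1}x^{pq}F^{e+1}(\eta)\big)
\]
is a multiple of $\mu\big(F^e(uxF(\eta))\big)$. The latter vanishes for $e\gg0$, because $uN=0$. Thus $JH^i(u\cT)$ is nilpotent. The exact sequence
\[
[H^i(u\cT)]_0\to[H^i(\cT)]_0\to[H^i(\cG)]_0
\]
and Lemma~\ref{lem:basic}(a) then show that $[J]_0[H^i(\cT)]_0$ is nilpotent. Therefore $J^2\oH^i(\cT)=[J]_0N=0$, as required.
\end{proof}

\begin{cor}\label{cor:criterion}
Suppose $\hgt I>0$.
\begin{enumerate}
\item $\cR$ is weakly $F$-nilpotent if and only if $\fdp(X)\ge d$ and $[H^i(\cG)]_0$ is nilpotent for all $i$.
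\item $S$ and $\cR$ are both weakly $F$-nilpotent if and only if $\cT$ is weakly $F$-nilpotent and $[H^d(\cG)]_0$ is nilpotent.
\end{enumerate}
\end{cor}

\begin{proof}
Take $J=\cR$ in Theorem~\ref{thm:exact}. For (b) it remains to note that if $\cT$ is weakly $F$-nilpotent, then so is $\cG=\cT/u\cT$. Indeed, the identity $F^e\mu=\mu\,u^{q-1}F^e$ shows that $H^i(u\cT)$ is nilpotent for $i\le d$; see also \cite[Lem.~5.1]{CMM}.
\end{proof}

\subsection{From the associated graded ring to the Rees algebra}

In the following situations, hypotheses on $S$ and $\cG$ suffice.

\begin{thm}\label{thm:converse}
Suppose $\hgt I>0$. Each of the following implies that $\cR$ is weakly $F$-nilpotent.
\begin{enumerate}
\item $\cG$ is Cohen-Macaulay and $[H^d(\cG)]_0$ is nilpotent.
\item $d\le2$, the rings $S$ and $\cG$ are weakly $F$-nilpotent, and $[H^d(\cG)]_0$ is nilpotent.
\item $S$ is a quotient of a regular local ring, $\gfdp_I(S)\ge d$, and $\cG$ is $F$-nilpotent.
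\end{enumerate}
\end{thm}

\begin{proof}
In case (a), $\cT$ is Cohen-Macaulay, so Corollary~\ref{cor:criterion}(b) applies. For the other cases, note that the minimal primes of $\cR$ contract to minimal primes of $S$, so none of them contains $I$.

In case (b), we must show $\fdp(X)\ge d$. The closed fiber $Z\subset X$ contains no generic point of $X$, so local sections of $\cO_X$ supported on $Z$ are nilpotent. This settles $d=1$. For $d=2$ and a closed point $z$, we have exact sequences compatible with Frobenius
\begin{gather*}
H^1_\fn(S)\to H^1_Z(X,\cO_X)\to[H^2(\cR)]_0,\\
H^0_{Z\setminus\{z\}}(X\setminus\{z\},\cO_X)\to H^1(\cO_{X,z})\to H^1_Z(X,\cO_X).
\end{gather*}
The first is the degree zero part of the Sancho de Salas sequence \cite{Lip94}. Its outer terms are nilpotent, by hypothesis and by \eqref{eq:zero}. Hence the outer terms of the second are nilpotent, and so is $H^1(\cO_{X,z})$.

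In case (c), Theorem~\ref{thm:main} gives $\fdp(\cR)\ge d$, and Theorem~\ref{thm:ideal} shows that $H^d(I\cR)$ is nilpotent. By \eqref{eq:les}, it is enough to show that the image of $H^d(\cR)\to H^d(\cG)$ is nilpotent.

Let $\fp$ be a minimal prime of $I\cR$. As $H^0(\cG_\fp)$ is not nilpotent and $\cG$ is weakly $F$-nilpotent, Lemma~\ref{lem:support} gives $\dim\cR/\fp=d$. As $\dim\cR_\fp>0$, the module $H^0(\cR_\fp)$ is nilpotent, so the same lemma gives $\fb_d(\cR)\not\subset\fp$. By prime avoidance, some $c\in\fb_d(\cR)$ avoids all minimal primes of $\cG$. Choose $e_0$ such that $F^{e_0}$ kills all nilpotent elements of $H^d(\cR)$. Then $c^{p^{e_0}}F^{e}(\eta)=0$ for all $\eta\in H^d(\cR)$ and $e\ge e_0$. Since $\cG$ is $F$-nilpotent, the image of $\eta$ in $H^d(\cG)$ is nilpotent.
\end{proof}

The gap between Theorem~\ref{thm:main} and the earlier bound can be as large as $d-1$.

\begin{example}\label{ex:planes}
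Let $S=k[[x_1,\dots,x_d,y_1,\dots,y_d]]/(x_iy_j\mid 1\le i,j\le d)$ with $k$ a field and $d\ge2$, and let $I$ be generated by a system of parameters. Then $\fdp(S)=1$ and $\gfdp_I(S)=d$. The reduced ring of $\cG$ is a polynomial ring, so $\cG$ is $F$-nilpotent \cite[Prop.~2.8]{PQ19}. By Theorem~\ref{thm:converse}(c), $\cR$ is weakly $F$-nilpotent. The lower bound for $\fdp(\cG)$ in \cite[Thm.~4.2]{CMM} is $1$, while Theorem~\ref{thm:main} gives the true value $d$.
\end{example}

\begin{rmk}
In this example $\fdp(I\cR)=d+1$ by Theorem~\ref{thm:ideal}, whereas the sequence $0\to\cR_+\to\cR\to S\to0$ gives $\fdp(\cR_+)=2$. So the equality $\gfdp_J(I\cR)=\gfdp_J(\cR_+)$ stated in \cite[Lem.~4.1]{CMM} can fail. We have not used that lemma, and \cite[Thm.~4.2]{CMM} follows from Theorem~\ref{thm:main}.
\end{rmk}

\section{Sharpness of the formulas}

Fix any field $k$ of characteristic $p$. We first check that all the numerical possibilities in Theorem~\ref{thm:main} occur.

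\begin{example}
Let $g,s\ge1$ be integers. We realize each value of $r$ allowed by Theorem~\ref{thm:main}, with $J=\cR$ and $I$ an $\fn$-primary ideal.

If $g>s$, take $S=k[[x_1,\dots,x_g,y_1,\dots,y_s]]/(x_iy_j\mid i\le g,\ j\le s)$ and let $I$ be generated by a system of parameters. The Mayer-Vietoris sequence gives $\gfdp_\fn(S)=s$, and $\cG_{\rm red}$ is a polynomial ring in $g$ variables. So $r=s+1$. For $g=s$ and $r=s+1$, take the maximal ideal of a regular local ring of dimension $s$.

If $g\le s$, let $\Delta$ triangulate the product of a $(g-1)$-sphere and an $(s-g)$-ball. Let $S$ be the local ring at the origin of the Stanley-Reisner ring $k[\Delta]$, and let $I=\fn$, so that $\cG=k[\Delta]$. Frobenius is injective on $H^i(\cG)$. By Hochster's formula \cite[Sec.~5.3]{BH}, this module lies in degree zero for $i<s$, and $[H^i(\cG)]_0\cong\widetilde H^{i-1}(\Delta;k)$ for all $i$. Hence $\gfdp_\fn(S)=s$ and $\fdp(\cG)=\nu(\cG)=g$. Theorems~\ref{thm:main} and \ref{thm:exact} give $r=g$.
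\end{example}

\subsection{An ideal attached to the nodal cubic}

For an ideal $K$ of any ring, write $\cR(K)$, $\cT(K)$, and $\cG(K)$ for its blowup algebras. If $K'\subset P'$ and $K''\subset P''$ are ideals of finitely generated $k$-algebras, then the ideal $K'+K''$ of $P'\otimes_kP''$ satisfies
\begin{equation}\label{eq:tensor}
\cT(K'+K'')\cong\cT(K')\otimes_{k[u]}\cT(K''),\qquad \cG(K'+K'')\cong\cG(K')\otimes_k\cG(K'').
\end{equation}
Indeed, the first tensor product is flat over $k[u]$, and its natural surjection onto $\cT(K'+K'')$ becomes an isomorphism after inverting $u$. The second isomorphism is the first modulo $u$.

For the rest of the article, set
\[
P=k[x,y],\qquad a=x^3+y^3,\quad b=x^2y,\quad c=xy^2,\qquad L=(a,b,c).
\]
Let $\Gamma=\cG(L)$, and let $A,B,C\in[\Gamma]_1$ be the classes of $a,b,c$. Direct expansion gives
\begin{equation}\label{eq:relations}
yb=xc,\qquad x^2b=xya-y^2c,\qquad xb^2=yab-yc^2,\qquad b^3=abc-c^3.
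\end{equation}
The ideal $(x,y)\Gamma$ is nilpotent, and the quotient by it is the two-dimensional domain
\[
\Gamma_{\rm red}\cong k[a,b,c]\cong k[A,B,C]/(ABC-B^3-C^3).
\]

\begin{lemma}\label{lem:node}
Let $P'$ be a flat finitely generated $P$-algebra, and let $K$ be an ideal of a finitely generated $k$-algebra $P''$. Let $S$ be the localization of $P'\otimes_kP''$ at a maximal ideal containing $L$ and $K$, and put $I=(L+K)S$. Then $\cT(I)$ is not weakly $F$-nilpotent.
\end{lemma}

\begin{proof}
We first show that $H^2_{\mathfrak N}(\cT(L))$ is not nilpotent, where $\mathfrak N=(x,y,u,Lt)$ has height three. Put $\fv=(x,y)$. The elements $xa-yc$, $xb$, $yb$, $yc$, $ya-xb$ are the five quartic monomials, so $L\fv=\fv^4$. Hence $\cT(\fv^3)$ is finite over $\cT(L)$, and $L^n\fv=\fv^{3n+1}$. For $n\ge1$, the forms of degree $3n$ in $L^n$ span a space of dimension $\dim_k[\Gamma_{\rm red}]_n=3n$. So $\fv^{3n}/L^n$ has length one.

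Define $k$-algebra maps $\lambda_1,\lambda_2\colon\cT(\fv^3)\to k[w]$ which vanish in negative degrees and satisfy
\[
\lambda_1(ft^n)=f_{3n}(1,0)w^n,\qquad\lambda_2(ft^n)=f_{3n}(0,1)w^n\qquad(n\ge0),
\]
where $f_{3n}$ is the part of $f$ of degree $3n$. Both send $at$ to $w$ and kill $x,y,u,bt,ct$, so they agree on $\cT(L)$. By the length count, $\lambda_1-\lambda_2$ gives an exact sequence of $\cT(L)[F]$-modules
\[
0\to\cT(L)\to\cT(\fv^3)\to wk[w]\to0.
\]
The middle term is a normal affine semigroup ring of dimension three, hence is Cohen-Macaulay \cite[Thm.~6.3.5]{BH}. Thus $H^2_{\mathfrak N}(\cT(L))\cong k[w,w^{-1}]/wk[w]$, on which Frobenius is injective.

Let $R$ be the localization of $\cT(I)$ at its homogeneous maximal ideal. By \eqref{eq:tensor}, it is a localization of $(\cT(L)\otimes_PP')\otimes_{k[u]}\cT(K)$, so it is flat and local over $\cT(L)_{\mathfrak N}$. Let $\fp$ be a minimal prime of $\mathfrak NR$. Then $\hgt\fp=3$, and $H^2(R_\fp)$ is not nilpotent by Lemma~\ref{lem:basic}(b). By Lemma~\ref{lem:support}, $H^i(R)$ is not nilpotent for $i=2+\dim R/\fp<\dim R$.
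\end{proof}

It follows that the dimension bound in Theorem~\ref{thm:converse}(b) is optimal.

\begin{thm}\label{thm:regular}
Let $d\ge3$, let $S$ be the local ring of $k[x,y,z_1,\dots,z_{d-2}]$ at the origin, and let
\[
I=(x^3+y^3,\ x^2y,\ xy^2,\ z_1,\dots,z_{d-2}).
\]
Then $\cG$ is weakly $F$-nilpotent and $\nu(\cG)=\infty$, but $\cR$ is not weakly $F$-nilpotent. Moreover,
\[
\gfdp_{\cR_+}(\cR)=d<\gfdp_{\cG_+}(\cG)+1.
\]
\end{thm}

\begin{proof}
By \eqref{eq:tensor}, $\cG_{\rm red}=\Gamma_{\rm red}[Z_1,\dots,Z_{d-2}]$ is a cubic hypersurface in $d+1$ variables. It is Cohen-Macaulay with $a$-invariant $2-d<0$, so the claims about $\cG$ follow from Lemma~\ref{lem:basic}(c). By Lemma~\ref{lem:node} and Corollary~\ref{cor:criterion}(b), $\cR$ is not weakly $F$-nilpotent. Hence $\fdp(\cR)=d$ by Theorem~\ref{thm:main}, and $\gfdp_{\cR_+}(\cR)=d$ by Theorem~\ref{thm:exact}(a). Finally, $\gfdp_{\cG_+}(\cG)\ge\fdp(\cG)=d$.
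\end{proof}

\subsection{Two ideals with the same associated graded ring}

We finish by showing that $S$ and $\cG$ together do not determine $\fdp(\cR)$. Set $P_1=P$ with $(a_1,b_1,c_1)=(a,b,c)$, and $P_2=\Gamma$ with $(a_2,b_2,c_2)=(A,B,C)$. For $j=1,2$, define
\[
S_j=\frac{P_j[\alpha,\beta,\gamma]}{(\alpha^3-a_j,\ \beta^2-b_j,\ \gamma^3-c_j)},\qquad L_j=(a_j,b_j,c_j)S_j,\qquad K_j=(\alpha,\beta,\gamma)S_j.
\]
Each $S_j$ is free over $P_j$ on the monomial basis of $\Lambda=k[\alpha,\beta,\gamma]/(\alpha^3,\beta^2,\gamma^3)$.

\begin{lemma}\label{lem:same}
As graded $k$-algebras, $\cG(L_1)\cong\cG(L_2)\cong\Gamma\otimes_k\Lambda$ and $\cG(K_1)\cong\cG(K_2)$.
\end{lemma}

\begin{proof}
For both values of $j$, the ideal $(a_j,b_j,c_j)\subset P_j$ has associated graded ring $\Gamma$. The first claim follows by flat base change.

For the second, put
\begin{gather*}
D_0=k[x,y,A,B,C]/(x^3+y^3,\ x^2y,\ xy^2,\ yB,\ x^2B,\ xB^2,\ B^3,\ x^3C),\\
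D=D_0[\alpha,\beta,\gamma]/(\alpha^3-A,\ \beta^2-B,\ \gamma^3-C),
\end{gather*}
where $A,B,C$ now stand for variables. Grade $D$ by $\deg x=\deg y=0$ and $\deg\alpha=\deg\beta=\deg\gamma=1$.

The relations \eqref{eq:relations} are homogeneous in $a,b,c$, so they hold for $a_j,b_j,c_j$ in both rings $P_j$. Also $x^3c_1=b_1^2$, and therefore $x^3c_2=0$. It follows that in $S_j$,
\[
x^3+y^3,\ x^2y,\ xy^2\in K_j,\qquad y\beta^2,\ x^2\beta^2\in K_j^3,\qquad x\beta^4\in K_j^5,\qquad\beta^6\in K_j^7,\qquad x^3\gamma^3\in K_j^4.
\]
So there is a graded surjection $D\to\cG(K_j)$.

To see that it is injective, give $x,y,\alpha,\gamma$ weight $1$ and $\beta$ weight $3/2$. Both rings $P_j$ have Hilbert series $(1-z)^{-2}$ for this weight. Hence $S_j$ and $\cG(K_j)$ have series $h_\Lambda(z)(1-z)^{-2}$, where $h_\Lambda$ is the series of $\Lambda$. The ring $D_0$ is spanned by the monomials $x^3A^m$ together with the products of $A^mC^n$ with
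\[
1,\ x,\ y,\ x^2,\ xy,\ y^2,\ B,\ xB,\ B^2.
\]
Its series is therefore bounded coefficientwise by
\[
\frac{z^3}{1-z^3}+\frac{1+2z+3z^2+z^3+z^4+z^6}{(1-z^3)^2}=\frac{(1+z+z^2)^2}{(1-z^3)^2}=\frac1{(1-z)^2}.
\]
So the series of $D$ is at most that of $\cG(K_j)$, and the surjection is an isomorphism.
\end{proof}

\begin{thm}\label{thm:twins}
Let $(S,\fn)$ be the localization of $S_1\otimes_kS_2$ at the ideal of elements of positive weight, and put
\[
I=(L_1+K_2)S,\qquad I'=(K_1+L_2)S.
\]
Then $S$ is weakly $F$-nilpotent of dimension four, the ideals $I$ and $I'$ are $\fn$-primary, and $\cG(I)\cong\cG(I')$ as graded $k$-algebras. However, $\fdp(\cR(I))=4$ and $\fdp(\cR(I'))=5$.
\end{thm}

\begin{proof}
The ideals $L_j$ and $K_j$ are primary to the ideal of positive weight of $S_j$. So $I$ and $I'$ are $\fn$-primary, and \eqref{eq:tensor} and Lemma~\ref{lem:same} give
\[
\cG(I)\cong\cG(L_1)\otimes_k\cG(K_2)\cong\cG(K_1)\otimes_k\cG(L_2)\cong\cG(I').
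\]
Let $\widetilde S$ be the quotient of $S$ by the nilpotent ideal generated by $x,y\in S_2$. It is the local ring at a maximal ideal of a finite free extension of $P\otimes_k\Gamma_{\rm red}$, so it is Cohen-Macaulay of dimension four. Thus $S$ is weakly $F$-nilpotent. By Lemma~\ref{lem:node} and Corollary~\ref{cor:criterion}(b), $\fdp(\cR(I))\le4$.

We now show that $\cR(I')$ is weakly $F$-nilpotent. The ideal $\fq=(\alpha,\gamma)S_1$ is generated by a regular sequence, since $a$ and $c$ are coprime. The relation $\beta^6=\alpha^3\gamma^3\beta^2-\gamma^9$ gives $\beta^6\in\fq^6$, and cubing it then gives $\beta^{18}\in\fq^{21}$. Hence $\beta^q\in\fq^q$ for $q\gg0$. Put $I''=(\fq+L_2)\widetilde S$, and consider the maps
\[
\cR(I')\longrightarrow\cR(I'\widetilde S)\longleftarrow\cR(I'').
\]
The first is surjective with nilpotent kernel. The second adjoins $\beta t$, whose $q$-th power lies in $\cR(I'')$. By Lemma~\ref{lem:basic}(c), it suffices to treat $\cR(I'')$.

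By \eqref{eq:tensor} and flat base change,
\[
\cG(I'')\cong(S_1/\fq)[U,V]\otimes_k\Gamma_{\rm red}\otimes_k\Lambda.
\]
This ring is free over $\Gamma_{\rm red}[U,V]$ on a finite basis of degree zero. It is thus Cohen-Macaulay with $a$-invariant $-2$, and Theorem~\ref{thm:converse}(a) gives $\fdp(\cR(I'))=5$.

Finally, Theorem~\ref{thm:main} applied to $I'$ shows that $\cG(I)\cong\cG(I')$ is weakly $F$-nilpotent. Applied to $I$, it then gives $\fdp(\cR(I))\ge4$.
\end{proof}

\end{document}
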